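\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\BM}{\mathbf{m}_\infty}
\newcommand{\BP}{\boldsymbol{\mathcal{P}}}
\newcommand{\BS}{\boldsymbol{\mathcal{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
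\newcommand{\dghp}{\mathrm{d}^{\star}_{\mathrm{GHP}}}
\newcommand{\dl}{\mathrm{d}_{\mathrm{LGHP}}}
\newcommand{\convd}{\stackrel{\mathrm{d}}{\to}}
\newcommand{\convp}{\stackrel{\mathrm{p}}{\to}}

\begin{document}

\title[Brownian surfaces with a minimal neck]{Brownian Surfaces with a Minimal Neck:\\ All Root Block Sizes and All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian map, Brownian plane, quadrangulation, root block, condensation, random allocation, local Gromov-Hausdorff-Prokhorov topology.}
\subjclass[2020]{60C05, 05C10, 60F17}

\begin{abstract}
Let $Q_n$ be a uniform rooted quadrangulation with $n$ vertices, $r(n)$ of which lie in the root block. We find all scaling limits of $Q_n$, seen from the vertex where the largest submap is attached to the root block, for every function $4\le r(n)<n$ and every diverging scale. Each limit is obtained by gluing two spaces at a point, and each of the two is a point, a Brownian map or a Brownian plane. In particular, Wen's convergence to the Brownian plane with minimal neck baby universe holds if and only if $r(n)\to\infty$ and $r(n)=o(n)$. We also prove that uniform $2$-connected quadrangulations converge to the Brownian plane at all intermediate scales.
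\end{abstract}

\maketitle

\section{Introduction}

Large uniform quadrangulations have two continuum limits. At the scale of their diameter they converge to the Brownian map, as proved by Le Gall \cite{LG} and Miermont \cite{Mi}. At smaller diverging scales they converge to the Brownian plane of Curien and Le Gall \cite{CLG}. Addario-Berry and Albenque \cite{ABA} extended the first statement to simple quadrangulations, and Addario-Berry and Wen \cite{ABW} extended it to $2$-connected ones.

Wen \cite{W} found a model in which both limits appear together. Condition a quadrangulation with $n$ vertices to have $r(n)$ vertices in its root block, and rescale distances by $r(n)^{-1/4}$. If $r(n)>(\ln n)^{25}$ and $r(n)=o(n)$, the limit is a space $\BS$ made of a Brownian map and a Brownian plane glued at a point. Following the physics terminology of \cite{JM}, it is called the Brownian plane with minimal neck baby universe. It is noted in \cite{W} that the logarithmic hypothesis is not optimal.

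In this paper we remove both hypotheses on $r(n)$, and we also let the scale be arbitrary. At the scale $r(n)^{1/4}$, the space $\BS$ appears exactly when $1\ll r(n)\ll n$. If $r(n)/n$ tends to a constant in $(0,7/15)$ we obtain two glued Brownian maps, and from $7/15$ on we obtain a single one. Smaller scales reveal further limits, such as two glued Brownian planes, or a Brownian plane carrying a baby universe of random volume. Baur, Miermont and Ray \cite{BMR} gave a classification of the same kind for quadrangulations with a boundary.

The proof has three steps. First, we show that the sizes of the pendant submaps, apart from the largest, are uniformly integrable whatever the ratio $n/r(n)$. Second, we show that this property alone makes these submaps negligible at every scale, up to a constant factor in the measure. Third, we determine the limit of the root block itself at every scale.

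\subsection{Terminology}

Maps are planar and may have multiple edges. For a graph $G$ we write $v(G)$, $e(G)$, $d_G$ and $\mu_G$ for its vertex set, edge set, graph distance and counting measure on vertices. A rooted map has a distinguished oriented edge, whose tail is the \emph{root vertex}. Quadrangulations are bipartite, and we colour their vertices black and white with the root vertex black. A single edge counts as a quadrangulation with no faces. A quadrangulation with at least four vertices is \emph{$2$-connected} if it has no cut vertex, or equivalently if each face has four distinct vertices.

Let $Q$ be a quadrangulation, and consider a maximal connected subgraph that has no cut vertex of its own. Suppose that it has more than two vertices. Its faces then have degree $4$ or $2$. Those of degree $4$ are faces of $Q$. Each face of degree $2$ contains one \emph{pendant submap}, attached at one of its two vertices. Collapsing the faces of degree $2$ gives a $2$-connected quadrangulation, which we call a \emph{block} of $Q$. The \emph{root block} $R(Q)$ is the one that contains the root edge.

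Let $L(Q)$ be the submap pendant to $R(Q)$ with the most vertices, ties being broken uniformly at random. (In the regime of \cite{W} there is no tie, with probability tending to $1$.) Let $\rho_Q$ be the vertex at which $L(Q)$ is attached, and let $R^+(Q)$ be obtained from $Q$ by deleting all other vertices of $L(Q)$.

Write $\cQ_n$ for the set of rooted quadrangulations with $n$ vertices, $\cR_r$ for the set of rooted $2$-connected quadrangulations with $r$ vertices, and $\cQ_{n,r}=\{Q\in\cQ_n:|v(R(Q))|=r\}$. We leave aside the degenerate case $r=2$. The notation $\in_u$ stands for a uniform choice. It is sometimes convenient to count faces, so we let $Q^{(\ell)}\in_u\cQ_{\ell+2}$ and $R^{(j)}\in_u\cR_{j+2}$.

Limits are as $n\to\infty$ unless we say otherwise. We write $O_p(1)$ for a tight sequence and $o_p(1)$ for a sequence tending to $0$ in probability. The letters $c,C$ denote positive constants that may change from line to line.

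\subsection{Limits in the Local GHP Topology}

We work with pointed, boundedly compact length spaces $\bV=(V,d,o,\mu)$ carrying a locally finite measure. A graph is made into such a space by giving length $1$ to each edge. Let $B(o,t)$ be the closed ball of radius $t$ about $o$, and let $\bB_t(\bV)$ be the restriction of $\bV$ to this ball. Let $\dghp$ be the pointed Gromov-Hausdorff-Prokhorov (GHP) distance. The local GHP topology is given by the metric
\[
\dl(\bV,\bW)=\int_0^\infty e^{-t}\min\{1,\dghp(\bB_t(\bV),\bB_t(\bW))\}\,dt .
\]
This topology is Polish, and on compact spaces it agrees with the pointed GHP topology \cite[Section 2]{ADH}. All our limits almost surely give no mass to the sphere of any fixed radius about $o$. Convergence to them therefore amounts to convergence of each ball, which is the formulation used in \cite{W}.

Let $\BM$ and $\BP$ be the Brownian map and the Brownian plane, with their distinguished points and volume measures; see \cite[Appendices A and B]{W}. For $0<a<\infty$, let $\bY^a$ be $\BM$ with distances multiplied by $a$ and measure multiplied by $a^4$. Let $\bY^0$ be a point of mass zero, and let $\bY^\infty=\BP$. Write $\bY^a_\theta$ for $\bY^a$ with its measure multiplied by $\theta$. Finally, $\bV\vee\bW$ is the space obtained by identifying the distinguished points of $\bV$ and $\bW$ and adding the measures. The two sides of $\vee$ are independent in all our limits. Thus $\BS=\BM\vee\BP$.

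In the next three theorems $r=r(n)$ is any integer sequence with $4\le r<n$, and $Q_n\in_u\cQ_{n,r}$. We write $R_n$, $R_n^+$, $L_n$, $\rho_n$ for $R(Q_n)$, $R^+(Q_n)$, $L(Q_n)$, $\rho_{Q_n}$. The first theorem uses the scale and the measures of \cite[Theorems 1.1 and 1.2]{W}.

\begin{thm}\label{thm:macro}
Let $k_n=(40r/21)^{1/4}$ and
\[
\overline{\mathbf Q}_n=\Big(Q_n,\ \frac{d_{Q_n}}{k_n},\ \rho_n,\ \frac{8}{9k_n^4}\,\mu_{L_n}+\frac{1}{|v(R_n^+)|}\,\mu_{R_n^+}\Big).
\]
If $r\to\infty$ and $n/r\to\alpha\in[1,\infty]$, then for the local GHP topology
\[
\overline{\mathbf Q}_n\convd\BM\vee\bY^{a'},\qquad\text{where } a'=\Big(\frac{7\alpha}{15}-1\Big)_+^{1/4}.
\]
Moreover, $\overline{\mathbf Q}_n\convd\BS$ if and only if $r\to\infty$ and $r=o(n)$. Both assertions remain true with $\mu_{R_n}/r$ in place of $\mu_{R_n^+}/|v(R_n^+)|$.
\end{thm}

The second theorem treats an arbitrary scale, with the same mass on every vertex.

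\begin{thm}\label{thm:all}
Let $k_n\to\infty$. Suppose that
\[
\frac{(40r/21)^{1/4}}{k_n}\to a\in[0,\infty],\qquad
\frac{(8|v(L_n)|/9)^{1/4}}{k_n}\convd a',\qquad
\min\Big\{1,\frac{7n}{15r}\Big\}\to\theta,
\]
where $a'$ is a random element of $[0,\infty]$. Then for the local GHP topology
\[
\Big(Q_n,\ \frac{d_{Q_n}}{k_n},\ \rho_n,\ \frac{8}{9k_n^4}\,\mu_{Q_n}\Big)\convd\bY^a_\theta\vee\bY^{a'} .
\]
\end{thm}

By compactness, every subsequence has a further subsequence along which the three hypotheses hold. So Theorem~\ref{thm:all} lists all possible limits. The next theorem identifies $a'$.

\begin{thm}\label{thm:size}
Let $\Delta_n=n-15r/7$.
\begin{enumerate}
\item[(i)] If $\Delta_n/r^{2/3}\to+\infty$, then $|v(L_n)|/\Delta_n\convp1$.
\item[(ii)] If $\Delta_n/r^{2/3}\to x\in\R$, then $|v(L_n)|/r^{2/3}\convd H_x$. Here $H_x$ is the largest jump of the bridge from $0$ to $x$, of duration $1$, of the centred stable process with L\'evy measure $\frac{6}{7\sqrt\pi}u^{-5/2}\one_{u>0}\,du$.
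\item[(iii)] If $\Delta_n/r^{2/3}\to-\infty$, define $t_n\in(0,1/6)$ and $\beta_n>0$ by
\[
\frac{2t_n(1-2t_n)}{1-5t_n+8t_n^2}=\frac{n-r}{2r-3},\qquad e^{-\beta_n}=12t_n(1-3t_n).
\]
Then $|v(L_n)|=(1+o_p(1))\,\beta_n^{-1}\ln\big(r\min\{1,\beta_n\}^{3/2}\big)+O_p(1)$.
\end{enumerate}
\end{thm}

The table gives four consequences. In the second line $\BS$ reappears with the roles exchanged: the root block now produces the plane.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{regime}&\text{scale}&\text{limit}\\\hline
1\ll r,\ \ r^{2/3}\ll\Delta_n&1\ll k_n^4\ll\min\{r,\Delta_n\}&\BP\vee\BP\\
r^{2/3}\ll\Delta_n\ll r&k_n^4=\frac89\Delta_n&\BP\vee\BM\\
\Delta_n/r^{2/3}\to x&k_n^4=\frac89r^{2/3}&\BP\vee\bY^{a'},\ \ a'=H_x^{1/4}\\
n/r\to\alpha\in(1,15/7)&k_n^4=\frac89\beta_n^{-1}\ln n&\bY^\infty_{7\alpha/15}\vee\BM
\end{array}
\]
All four lines depend on the case $a=\infty$ of the following result.

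\begin{thm}\label{thm:core}
Let $r=r(n)\ge4$ and $k_n\to\infty$ satisfy $(40r/21)^{1/4}/k_n\to a\in[0,\infty]$. Let $R\in_u\cR_r$ have root vertex $o$. Then $\big(R,\,d_R/k_n,\,o,\,\frac{40}{21k_n^4}\mu_R\big)\convd\bY^a$ for the local GHP topology.
\end{thm}

For $a<\infty$ this is, up to the choice of a distinguished point, \cite[Theorem 1.1]{ABW}. To our knowledge the case $a=\infty$ is new. Our proof covers both cases and does not use the scaling limits of \cite{ABA,ABW}.

\subsection{Proof Outline}

We use two known results on the geometry of random maps. The first is due to \cite{LG,Mi} for $a<\infty$ and to \cite[Theorem 2]{CLG} for $a=\infty$. The version with measures and distinguished points is in \cite[Appendix B]{W}.

\begin{fact}\label{fact:quad}
Let $k_n\to\infty$ and $\ell=\ell(n)$ satisfy $(8\ell/9)^{1/4}/k_n\to a\in[0,\infty]$. Let $o$ be the root vertex of $Q=Q^{(\ell)}$. Then $\big(Q,\,d_Q/k_n,\,o,\,\frac{8}{9k_n^4}\mu_Q\big)\convd\bY^a$.
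\end{fact}

The second is a consequence of \cite[Proposition 4]{CS}, recalled in \cite[Proposition 5.3]{W}.

\begin{fact}\label{fact:diam}
For all $\ell\ge1$ and $x>0$, $\PP(\diam Q^{(\ell)}>x\ell^{1/4})\le Ce^{-cx}$.
\end{fact}

As in \cite{W}, we view $Q_n$ as $R_n^+$ glued to $L_n$, and we describe the sizes of the pendant submaps by a random allocation. Given its size, $L_n$ is uniform, so Fact~\ref{fact:quad} applies to it. The work lies in $R_n^+$.

The logarithmic hypothesis of \cite{W} comes from union bounds whose cost grows with $n$. We use a first moment bound instead. A ball of radius $k$ in $R_n$ meets $O_p(k^4)$ edges. By Fact~\ref{fact:diam}, a submap of size $y$ has diameter above $\eps k$ with probability $O(y/k^4)$. So uniform integrability of the sizes is enough to exclude such submaps from the ball, at any scale $k$. We also deduce from it that their mass is spread evenly. The comparison of $R_n^+$ with $R_n$ is Proposition~\ref{prop:neg}.

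Read backwards, the same comparison gives the scaling limit of the giant block of a uniform quadrangulation. The number of faces of this block has stable fluctuations, of order $j^{2/3}$ around a value $j$ \cite{BFSS}. So we only obtain Theorem~\ref{thm:core} on average over the size. Wiener's Tauberian theorem lets us replace the stable density in this average by any density we like. This deconvolution argument is due to Stufler \cite{St}, who used it to prove that non-separable maps converge to the Brownian map. Fleurat \cite{F} gave a different Tauberian method, based on growth couplings. To pass from averages to a fixed size, Stufler goes through a second, common core. We use a second moment computation instead. It shows that $R^{(j)}$ is close in total variation to a map with about $\eps j^{2/3}$ fewer faces in which a uniform edge has been blown up. At intermediate scales this edge is out of sight.

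\subsection{Organization of the Paper}

Section~\ref{sec:slots} recalls the decomposition along the root block and collects the enumerative estimates. Section~\ref{sec:alloc} studies the allocation model and proves Theorem~\ref{thm:size}. Section~\ref{sec:neg} shows that the attachments are negligible, and Section~\ref{sec:core} proves Theorem~\ref{thm:core}. Theorems~\ref{thm:macro} and~\ref{thm:all} are proved in Section~\ref{sec:main}. Appendix~\ref{app} contains two elementary estimates for $\dl$.

\section{Slots, Fillings and Stable Tails}\label{sec:slots}

A \emph{filling} is a finite, possibly empty, sequence of rooted quadrangulations $P_1,\dots,P_h$, each given a colour, black or white. The \emph{weight} of $P_i$ is $|v(P_i)|-1$, and the \emph{size} of the filling is its total weight. To insert the filling at an edge $e$, replace $e$ by $h+1$ parallel edges. Place $P_i$ in the $i$th resulting $2$-gon, with its root edge doubled unless $P_i$ is a single edge. Then identify the root vertex of $P_i$ with the endpoint of $e$ of the prescribed colour. A filling of size $x$ adds $x$ vertices, $x$ faces and $2x$ edges, and it does not change the distances between old vertices.

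Give each edge of $R\in\cR_r$ one \emph{slot}, except the root edge, which gets one slot on each side. There are $2r-3$ slots. Inserting fillings is a bijection from
\[
\cR_r\times\{\text{sequences of $2r-3$ fillings of total size $n-r$}\}
\]
to $\cQ_{n,r}$; see \cite[Proposition 1.7]{ABW} and \cite[Section 2]{W}. This also holds for $r=2$, where $R$ is a single edge.

Let $q_\ell=|\cQ_{\ell+2}|$ and $b_j=|\cR_{j+2}|$, and define
\[
M(z)=\sum_{\ell\ge0}q_\ell z^\ell,\qquad \Pi(z)=2zM(z),\qquad U(z)=\frac1{1-\Pi(z)},\qquad \Phi(y)=1+\sum_{j\ge2}b_jy^j .
\]
Then $U$ counts fillings by size, and the bijection gives $M=U\cdot\Phi(zU^2)$. By Tutte's formula \cite{T},
\begin{equation}\label{eq:tutte}
q_\ell\sim\frac2{\sqrt\pi}12^\ell\ell^{-5/2},\qquad M(z)=\frac{1-4t}{(1-3t)^2}\quad\text{for } z=t(1-3t).
\end{equation}
The singularity $z=1/12$ corresponds to $t=1/6$, where $\Pi=2/9$ and $U=9/7$. Let $\xi$ have law
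\[
\PP(\xi=x)=\tfrac79\,12^{-x}\,[z^x]U(z)>0,\qquad x=0,1,2,\dots
\]
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put $S_m=\xi_1+\dots+\xi_m$. The bijection gives the following description of $Q_n\in_u\cQ_{n,r}$.

\begin{fact}\label{fact:law}
The root block is uniform in $\cR_r$ and independent of the fillings. The sizes of the fillings are distributed as $(\xi_1,\dots,\xi_{2r-3})$ conditioned on $S_{2r-3}=n-r$. Given their sizes, the fillings are independent and uniform.
\end{fact}

The next estimates are of a standard type (compare \cite{BFSS,ABW}). We derive them because the exact constants matter in Section~\ref{sec:core}.

\begin{lem}\label{lem:enum}
Let $y_*=27/196$.
\begin{enumerate}
\item[(a)] As $j\to\infty$, $b_j\sim\frac2{\sqrt\pi}\left(\frac7{15}\right)^{5/2}y_*^{-j}j^{-5/2}$.
\item[(b)] We have $\nu:=\EE\xi=4/7$, and $\PP(\xi=x)\sim\frac3{7\sqrt\pi}x^{-5/2}$ as $x\to\infty$.
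\item[(c)] For a uniform filling of size $x\ge1$, the difference between $x$ and the largest weight is tight, uniformly in $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=1-5t+8t^2$ and $y=zU^2$. From \eqref{eq:tutte} we get
\[
U=\frac{1-3t}{D},\qquad y=\frac{t(1-3t)^3}{D^2},\qquad \Phi(y)=\frac{(1-4t)D}{(1-3t)^3}.
\]
Differentiating,
\begin{equation}\label{eq:deriv}
\frac{zU'(z)}{U(z)}=\frac{2t(1-2t)}{D},\qquad
\frac{d\ln y}{dt}=\frac{(1-t)(1-6t)}{t(1-3t)D},\qquad
y\Phi'(y)=\frac{2t^2D}{(1-t)(1-3t)^3}.
\end{equation}
The critical values of the rational map $t\mapsto y$ are $0$, $y_*$, $-1/2$ and $\infty$. So its inverse branch with $t(0)=0$ extends meromorphically to the disc $|y|<1/2$ slit along $[y_*,1/2)$. This branch avoids $t=1$ and $t=1/3$, so $y\Phi'(y)$ is analytic in the slit disc. Near $t=1/6$,
\[
1-\frac y{y_*}\sim\frac{540}7\Big(t-\frac16\Big)^2,\qquad
y\Phi'(y)=\frac{28}{135}+\frac{392}{75}\Big(t-\frac16\Big)+O\Big(\Big(t-\frac16\Big)^2\Big).
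\]
Singularity analysis \cite[Chapter VI]{FS} gives $jb_j\sim\frac{392}{75}\sqrt{7/540}\,(2\sqrt\pi)^{-1}y_*^{-j}j^{-3/2}$, which is (a).

The first identity of \eqref{eq:deriv} at $t=1/6$ gives $\nu=4/7$. Since $|\Pi|\le2/9$ for $|z|\le1/12$, singularity analysis also gives
\[
[z^x]U\sim(9/7)^2\,[z^x]\Pi\sim(9/7)^2\,\frac{12^x}{3\sqrt\pi}\,x^{-5/2},
\]
and (b) follows.

For (c), fix $h\ge0$ and let $x>2h$. A filling of size $x$ with largest weight $x-h$ consists of the heaviest term and the two fillings before and after it. So the largest weight is $x-h$ with probability $[z^{x-h}]\Pi\cdot[z^h]U^2/[z^x]U$. As $x\to\infty$ this tends to $(7/9)^2\,12^{-h}[z^h]U^2$, and these limits sum to $1$.
\end{proof}

By (b) and Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL}, there is a centred $\frac32$-stable density $g$ such that
\begin{equation}\label{eq:llt}
\sup_{x\in\mathbb Z}\Big|\Big(\frac m2\Big)^{2/3}\PP(S_m=x)-g\Big(\frac{x-\nu m}{(m/2)^{2/3}}\Big)\Big|\to0\qquad\text{as }m\to\infty .
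\end{equation}
The function $g$ is continuous, bounded and positive on $\R$, and its Fourier transform has no real zero.

\section{Random Allocation at Every Density}\label{sec:alloc}

Let $m=m(n)\ge4$ and $N=N(n)\ge1$, and put $\Delta=N-\nu m$. Let $\bX=(X_1,\dots,X_m)$ have the law of $(\xi_1,\dots,\xi_m)$ conditioned on $S_m=N$. Write $X^*$ for its maximum, and $\bX^-$ for $\bX$ with its first maximal term deleted. The methods of this section are classical. See \cite{J} for allocations with $N/m$ converging, \cite{AL,CD} for the regime of one big jump, and \cite{KM} for local limit theorems under a varying tilt. We prove the forms that we need.

Call a sequence of random finite families $(X_e)_{e\in E_n}$ of non-negative integers \emph{regular with mean $\eta$} if $|E_n|\convp\infty$, $|E_n|^{-1}\sum_eX_e\convp\eta$, and for every $\eps>0$
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\Big(\frac1{|E_n|}\sum_{e\in E_n}(X_e-K)_+>\eps\Big)=0 .
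\]
Regularity is preserved if we delete a bounded number of terms of size $O_p(1)$, or change one term by $O_p(1)$. It implies that the largest term is $o_p(|E_n|)$.

\begin{prop}\label{prop:reg}
Suppose that $m\to\infty$ and $N/m\to\lambda\in[0,\infty]$. Then $\bX^-$ is regular with mean $\min\{\lambda,\nu\}$. If $\lambda\le\nu$, then so is $\bX$. If instead $m$ is bounded, then $N-X^*$ is tight.
\end{prop}

We prove Proposition~\ref{prop:reg} and Theorem~\ref{thm:size} after two lemmas, one for each side of the window $\Delta=O(m^{2/3})$.

\begin{lem}\label{lem:jump}
If $\Delta/m^{2/3}\to\infty$, then uniformly over sets $\cA$ of sequences,
\[
\PP(\bX^-\in\cA)\le C\,\PP((\xi_1,\dots,\xi_{m-1})\in\cA)+o(1).
\]
\end{lem}

\begin{proof}
Both $S_{m-1}-\nu m$ and $\max_{i<m}\xi_i$ are $O_p(m^{2/3})$. So with probability tending to $1$, both are less than $\Delta/2$ in absolute value. On this event $N-S_{m-1}$ lies in $[\Delta/2,3\Delta/2]$ and exceeds the other terms. Summing over the position of the maximum gives
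\begin{equation}\label{eq:lower}
\PP(S_m=N)\ge c\,m\Delta^{-5/2}.
\end{equation}

Put $y=\Delta/4$. Consider the event that $S_m=N$, that the maximum exceeds $y$, and that the other terms form a sequence in $\cA$. Its probability is at most
\[
m\sup_{x>y}\PP(\xi=x)\,\PP((\xi_1,\dots,\xi_{m-1})\in\cA)\le Cm\Delta^{-5/2}\,\PP((\xi_1,\dots,\xi_{m-1})\in\cA).
\]

It remains to treat the event that $S_m=N$ and all terms are at most $y$. Put $A=\Delta^{3/2}/m\to\infty$, and define $s>0$ by $e^{sy}=A$. For $0\le u\le y$ we have $e^{su}\le1+su+Au^2/y^2$. Since $\EE[\xi^2;\xi\le y]\le Cy^{1/2}$, it follows that $\EE[e^{s\xi};\xi\le y]\le\exp(s\nu+C/m)$. Hence for $m'\le m$,
\[
\PP\big(S_{m'}\ge\nu m'+2y,\ \textstyle\max_{i\le m'}\xi_i\le y\big)\le Ce^{-2sy}=CA^{-2}.
\]
Split the indices into two halves. If $S_m=N$, the sum over one half exceeds its mean by at least $2y$. By \eqref{eq:llt}, the sum over the other half takes the required value with probability at most $Cm^{-2/3}$. So the event has probability at most $CA^{-2}m^{-2/3}=o(m\Delta^{-5/2})$. Dividing by \eqref{eq:lower} proves the lemma.
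\end{proof}

For $\beta\ge0$, let $\PP_\beta$ make the $\xi_i$ independent with $\PP_\beta(\xi=x)$ proportional to $e^{-\beta x}\PP(\xi=x)$. Conditioning on $S_m=N$ under $\PP_\beta$ again gives the law of $\bX$. The mean $\EE_\beta\xi$ decreases continuously from $\nu$ to $0$.

\begin{lem}\label{lem:tilt}
Suppose that $\Delta/m^{2/3}\to-\infty$ and $N\to\infty$. Define $\beta>0$ by $\EE_\beta\xi=N/m$. Then $\Lambda:=m\min\{1,\beta\}^{3/2}\to\infty$. Moreover, the law of $(X_1,\dots,X_{\lfloor m/2\rfloor})$ is at most $C$ times the law of $(\xi_1,\dots,\xi_{\lfloor m/2\rfloor})$ under $\PP_\beta$.
\end{lem}

\begin{proof}
Under $\PP_\beta$, let $\sigma^2$ be the variance of $\xi$, let $\varkappa$ be its third absolute central moment, and let $\chi$ be its characteristic function. We have $\PP_\beta(\xi=x)\asymp(1+x)^{-5/2}e^{-\beta x}$, uniformly in $x$ and $\beta$. So for $|u|\le\pi$,
\begin{equation}\label{eq:chi}
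1-|\chi(u)|^2\ge\PP_\beta(\xi=0)\,\EE_\beta[1-\cos u\xi]\ge c\,u^2\sum_{1\le x\le\pi/|u|}x^{-1/2}e^{-\beta x}.
\end{equation}

If $\beta\le1$, then $\sigma^2\asymp\beta^{-1/2}$ and $\varkappa=O(\beta^{-3/2})$. The derivative of $\EE_\beta\xi$ in $\beta$ is $-\sigma^2$, so $|\Delta|/m\asymp\beta^{1/2}$ and $\Lambda\asymp|\Delta|^3/m^2\to\infty$. Thus $\varkappa/(\sigma^3\sqrt m)=O(\Lambda^{-1/2})\to0$. The right side of \eqref{eq:chi} is at least $c\min\{\sigma^2u^2,|u|^{3/2}\}$.

If $\beta\ge1$, then $\Lambda=m\to\infty$, and $N/m$, $\sigma^2$ and $\varkappa$ are all of order $e^{-\beta}$. Thus $\varkappa/(\sigma^3\sqrt m)=O(N^{-1/2})\to0$. The right side of \eqref{eq:chi} is at least $c\sigma^2u^2$.

In both cases Lyapunov's central limit theorem applies, and
\[
\Big|\chi\Big(\frac{v}{\sigma\sqrt m}\Big)\Big|^m\le\exp\big(-c\min\{v^2,|v|^{3/2}\}\big)\qquad\text{for }|v|\le\pi\sigma\sqrt m .
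\]
Fourier inversion and dominated convergence give $\sigma\sqrt m\,\PP_\beta(S_m=N)\to(2\pi)^{-1/2}$. They also give $\sup_x\PP_\beta(S_{\lceil m/2\rceil}=x)\le C/(\sigma\sqrt m)$. The density of the first law in the statement with respect to the second is at most $\sup_x\PP_\beta(S_{\lceil m/2\rceil}=x)/\PP_\beta(S_m=N)$, which is bounded.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:reg}}]
If $\lambda>\nu$, apply Lemma~\ref{lem:jump}; an i.i.d.\ sample of $\xi$ is regular with mean $\nu$. If $m$ is bounded, we may pass to a subsequence where $N$ is bounded or $N\to\infty$. The first case is trivial, and Lemma~\ref{lem:jump} covers the second. The case $\lambda=0$ is also trivial.

Let $0<\lambda\le\nu$, and fix $\beta\ge0$ with $\EE_\beta\xi=\lambda$. Given $\delta\in(0,1)$, put $m'=\lceil\delta m\rceil$. By the law of large numbers, $N-S_{m-m'}\in[0,m']$ with $\PP_\beta$-probability tending to $1$. The last $m'$ terms can then complete the sum to $N$ using only the values $0$ and $1$. So $\PP_\beta(S_m=N)\ge c^{m'}$ with $c$ independent of $\delta$, and therefore $\PP_\beta(S_m=N)=e^{-o(m)}$. Hoeffding's inequality now gives $m^{-1}\sum_i\min\{X_i,K\}\convp\EE_\beta\min\{\xi,K\}$ for each $K$. Subtracting from $N/m\to\lambda$, we get
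\[
m^{-1}\sum_i(X_i-K)_+\convp\EE_\beta(\xi-K)_+ .
\]
So $\bX$ is regular with mean $\lambda$. Then $X^*=o_p(m)$, and $\bX^-$ is regular with the same mean.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:size}}]
Take $m=2r-3$ and $N=n-r$, so that $\Delta=\Delta_n+12/7$. Let $\bX$ list the sizes of the fillings of $Q_n$. Applying Lemma~\ref{lem:enum}(c) to a slot of maximal size gives
\begin{equation}\label{eq:LX}
X^*-O_p(1)\le|v(L_n)|-1\le X^* .
\end{equation}
So it suffices to study $X^*$.

(i) By Lemma~\ref{lem:jump}, $N-X^*=\nu m+O_p(m^{2/3})$. Thus $X^*=\Delta+o_p(\Delta)$.

(ii) Here $r\to\infty$. By Lemma~\ref{lem:enum}(b), the process $(r^{-2/3}(S_{\lfloor mu\rfloor}-\nu mu))_{0\le u\le1}$ converges to the stable process in the statement. Conditioned on $S_m=N$, it converges in the Skorokhod topology to the bridge from $0$ to $x$. This is Liggett's invariance principle \cite{Li}, which rests on \eqref{eq:llt}. The largest jump is a continuous functional, so (ii) follows.

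(iii) By \eqref{eq:deriv}, $\beta=\beta_n$ solves $\EE_\beta\xi=N/m$. Put $\Lambda=m\min\{1,\beta\}^{3/2}$ and $\omega=\beta^{-1}\ln\Lambda$. We may assume that $N$ is bounded or tends to infinity. If $N$ is bounded, then $e^{-\beta}\asymp1/m$, so both $X^*$ and $\omega$ are bounded. If $N\to\infty$, Lemma~\ref{lem:tilt} and exchangeability give
\[
\PP(X^*\ge u)\le Cm\,\PP_\beta(\xi\ge u),\qquad
\PP(X^*<u)\le C\exp\big(-\lfloor m/2\rfloor\,\PP_\beta(\xi\ge u)\big).
\]
For integers $u\ge\max\{1,1/\beta\}$ we have
\[
m\,\PP_\beta(\xi\ge u)\asymp\Lambda\,e^{-\beta u}\,(u\min\{1,\beta\})^{-5/2}.
\]
Fix $\delta\in(0,1)$. For $u=\lceil(1+\delta)\omega\rceil$ the right side is $O(\Lambda^{-\delta})$. For $u=\lfloor(1-\delta)\omega\rfloor$ it is at least $\Lambda^\delta(\ln\Lambda)^{-5/2}$, unless $u=0$. So $(1-\delta)\omega-1\le X^*\le(1+\delta)\omega$ with probability tending to $1$. Since $\Lambda\to\infty$, replacing $m$ by $r$ changes $\omega$ by a factor $1+o(1)$.
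\end{proof}

\section{Attachments Negligible at Every Scale}\label{sec:neg}

In this section $R_n$ is any random $2$-connected quadrangulation, $o_n$ is a vertex of $R_n$, and $E_n$ is a set containing all but at most two of its edges. The map $G_n$ is obtained by inserting a random filling, of size $X_e$, at each edge $e$ of $R_n$. Finally, $o_n'$ is a vertex of $G_n$, and $k_n\to\infty$.

\begin{prop}\label{prop:neg}
Assume the following.
\begin{enumerate}
\item[(a)] Given $(R_n,o_n,E_n)$, the sizes $(X_e)_{e\in E_n}$ are exchangeable. Given also all the weights in these fillings, each of their pendant submaps is uniform.
\item[(b)] The family $(X_e)_{e\in E_n}$ is regular with mean $\eta$.
\item[(c)] Both $\sum_{e\notin E_n}X_e$ and $d_{G_n}(o_n,o_n')$ are tight.
\item[(d)] For each $T>0$, $\mu_{R_n}(B(o_n,Tk_n))=O_p(k_n^4)$.
\end{enumerate}
Then for any constant $\kappa>0$,
\[
\dl\bigg(\Big(G_n,\frac{d_{G_n}}{k_n},o_n',\frac{\kappa}{k_n^4}\mu_{G_n}\Big),\ \Big(R_n,\frac{d_{R_n}}{k_n},o_n,\frac{(1+2\eta)\kappa}{k_n^4}\mu_{R_n}\Big)\bigg)\convp0 .
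\]
The same holds if the first space carries the measure of the second.
\end{prop}

The attachments are exchangeable over edges, whereas the measure is on vertices. The first part of the next lemma, which is classical, relates the two. The second part allows us to average locally.

\begin{lem}\label{lem:comb}
Let $R$ be a $2$-connected quadrangulation. There is an injection $F\mapsto v_F$ from faces to vertices, with $v_F$ incident to $F$, that misses exactly two vertices. Also, the edges of $R$ can be listed so that consecutive edges border a common face.
\end{lem}

\begin{proof}
The black diagonals of the faces form a map on the black vertices, and the white diagonals form its dual. Take a spanning tree of the first map and the dual spanning tree of the second, and choose a root in each. Every face $F$ contains exactly one edge of these two trees. Let $v_F$ be the endpoint of that edge which is farther from the root of its tree. For the second claim, follow an Euler tour of the dual of $R$, which is $4$-regular.
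\end{proof}

Write $e^\bullet$ for the black endpoint of an edge $e$. Each edge borders two faces and each face has four edges, so for any vertex $o$ and any $s\ge0$,
\begin{equation}\label{eq:edges}
|\{e\in e(R):e^\bullet\in B(o,s)\}|\le2\mu_R(B(o,s+2)).
\end{equation}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:neg}}]
We drop the index $n$ and view $R$ as an isometric subspace of $G$. Fix $T\ge2$. By Lemma~\ref{lem:close} and hypotheses (c) and (d), it suffices to prove that
\begin{align}
\sup\{d_G(x,R):x\in G,\ d_G(o,x)\le Tk\}&=o_p(k),\label{eq:goal1}\\
\sup_f\,|\mu_G(f)-(1+2\eta)\mu_R(f)|&=o_p(k^4).\label{eq:goal2}
\end{align}
Here $f$ ranges over the $(1/k)$-Lipschitz functions $G\to[0,1]$ that vanish outside $B(o,Tk)$.

Let $V=\mu_R(B(o,(T+2)k))$ and $A=\{e\in E:e^\bullet\in B(o,(T+1)k)\}$. By \eqref{eq:edges}, $|A|\le2V=O_p(k^4)$. A filling that meets $B(o,Tk)$ sits at an edge of $A$ or at an edge outside $E$.

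Let $\cG$ be the $\sigma$-field generated by $(R,o,E)$ and the multiset of sizes $\{X_e:e\in E\}$. Given $\cG$, these sizes are in uniformly random order. For $K\ge1$ put
\[
\tau_K=\frac1{|E|}\sum_{e\in E}X_e\one_{X_e>K},\qquad \Sigma_K=\sum_{e\in A}X_e\one_{X_e>K},
\]
so that $\EE[\Sigma_K\mid\cG]=|A|\tau_K$. Call a random variable $\zeta_{n,K}$ \emph{small} if $\lim_K\limsup_n\PP(|\zeta_{n,K}|>\eps)=0$ for every $\eps>0$. Since $x\one_{x>K}\le2(x-K/2)_+$, hypothesis (b) makes $\tau_K$ small. Hence $k^{-4}|A|\tau_K$ is small, and so is $k^{-4}\Sigma_K$ by the conditional Markov inequality. A small variable that does not depend on $K$ is $o_p(1)$.

\emph{Distances.} Fix $\eps>0$, and take $n$ so large that $\eps k>K+1$. A pendant submap of weight $y\le K$ has diameter less than $\eps k$. One of weight $y>K$ has diameter above $\eps k$ with probability at most $Cy/(\eps k)^4$, by (a) and Fact~\ref{fact:diam}. So given $\cG$, the probability that some pendant submap at an edge of $A$ has diameter above $\eps k$ is at most $C(\eps k)^{-4}|A|\tau_K$. This bound is small, so the probability tends to $0$. The fillings outside $E$ have tight size by (c), and \eqref{eq:goal1} follows.

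\emph{Measures.} Put $f_e=f(e^\bullet)$ and $X_e'=X_e\one_{X_e\le K}$, and let $\eta'$ be the average of $X_e'$ over $E$. By (b), $\eta'-\eta$ is small. The three estimates below hold for all $f$ simultaneously.

First, move the vertices of each filling of size at most $K$ to $e^\bullet$, and discard the other fillings. This gives
\begin{equation}\label{eq:m1}
\Big|\mu_G(f)-\mu_R(f)-\sum_{e\in E}X_e'f_e\Big|\le\sum_{e\notin E}X_e+\Sigma_K+\frac{K(K+1)|A|}{k}.
\end{equation}

Second, list the edges of $E$ in the order of Lemma~\ref{lem:comb}. Cut the list into runs of $p=\lfloor\sqrt k\rfloor$ edges, the last run possibly shorter. The black endpoints in a run are within distance $2(p+2)$ of each other. So for large $n$, any run on which $f_e$ is not identically zero is contained in $A$. Summing over the runs $\Gamma$ contained in $A$, we get
\begin{equation}\label{eq:m2}
\Big|\sum_{e\in E}(X_e'-\eta')f_e\Big|\le\sum_{\Gamma\subset A}\Big|\sum_{e\in\Gamma}(X_e'-\eta')\Big|+\frac{2K(p+2)|A|}{k}.
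\end{equation}
Given $\cG$, the terms in a run are sampled without replacement. So each inner sum is centred and has variance at most $K^2p$. The conditional expectation of the double sum is thus at most $K\sqrt p\,(|A|/p+1)$. For fixed $K$, the right side of \eqref{eq:m2} is therefore $o_p(k^4)$.

Third, $\sum_{e\in e(R)}f_e=\frac12\sum_F\sum_{e\in\partial F}f_e$. For $e\in\partial F$ we have $|f_e-f(v_F)|\le2/k$, and at most $V$ faces contribute. By Lemma~\ref{lem:comb},
\begin{equation}\label{eq:m3}
\Big|\sum_{e\in E}f_e-2\mu_R(f)\Big|\le\frac{4V}k+6 .
\end{equation}

Since $\mu_R(f)\le V$, the bounds \eqref{eq:m1}--\eqref{eq:m3} show that $k^{-4}$ times the left side of \eqref{eq:goal2} is small. It does not depend on $K$, so \eqref{eq:goal2} holds. The last assertion of the proposition needs only \eqref{eq:goal1}.
\end{proof}

\section{Two-Connected Quadrangulations at Every Scale}\label{sec:core}

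This section proves Theorem~\ref{thm:core}. The case $a=0$ is trivial if $r$ is bounded, and it follows from the case $a=1$ by rescaling if $r\to\infty$. So we fix $j=r-2\to\infty$ and $k=k_n\to\infty$ with $(40j/21)^{1/4}/k\to a\in(0,\infty]$. For a rooted $2$-connected quadrangulation $R$ with root vertex $o$, write $\widehat R=(R,\,d_R/k,\,o,\,\frac{40}{21k^4}\mu_R)$. The scale $k$ stays the same when we vary the size of $R$.

The first proposition gives the convergence on average.

\begin{prop}\label{prop:avg}
Let $\Psi$ be a bounded $\dl$-Lipschitz function with $\EE\Psi(\bY^a)=0$. For $u\in\R$ put $h=j+\lfloor uj^{2/3}\rfloor$ and $\phi_n(u)=\EE\Psi(\widehat R^{(h)})$, with $\phi_n(u)=0$ if $h<2$. Then $\int\psi\phi_n\to0$ for every $\psi\in L^1(\R)$.
\end{prop}

The second proposition compares $R^{(j)}$ with such an average. Let $R'$ and $R''$ be rooted $2$-connected quadrangulations, and let $e$ be an edge of $R'$. Slit $R'$ along $e$ and $R''$ along its root edge. Glue them along the two slits, matching colours. If $e$ is the root edge of $R'$, root the result at the copy of $e$ that has the old root face on its left. (The root face is the face to the left of the root edge.) We call this \emph{blowing up $e$ by $R''$}. The result is $2$-connected, since each face still has four distinct vertices.

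Fix $\eps>0$, and put
\[
J=\lceil\eps j^{2/3}\rceil,\qquad w_i=\frac{2(j-i)\,b_{j-i}\,b_i}{b_j},\qquad \overline w=\sum_{i=J}^{2J}w_i .
\]
Choose $i\in[J,2J]$ with probability $w_i/\overline w$. Given $i$, let $R'$ and $R''$ be independent copies of $R^{(j-i)}$ and $R^{(i)}$. Let $R^\eps$ be obtained by blowing up a uniform edge of $R'$ by $R''$.

\begin{prop}\label{prop:switch}
We have $\limsup_n d_{\mathrm{TV}}(R^\eps,R^{(j)})\le C\eps^{3/4}$, with $C$ independent of $\eps$.
\end{prop}

We start with a counting lemma. Let $Z_h$ be the number of blocks of $Q^{(\ell)}$ with $h\ge2$ faces. Let $\cQ^*_{\ell,h}$ be the set of maps in $\cQ_{\ell+2,h+2}$ whose root face is a face of the root block. Equivalently, the slot to the left of the root edge is empty, so there is one filling for each of the $2h$ edges of the root block.

\begin{lem}\label{lem:blocks}
We have
\[
\EE Z_h=\frac\ell h\cdot\frac{|\cQ^*_{\ell,h}|}{q_\ell}=\frac\ell h\cdot\frac{b_hy_*^h}{q_\ell12^{-\ell}}\,\PP(S_{2h}=\ell-h).
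\]
The law of $Q^{(\ell)}$ biased by $Z_h$ is that of a uniform element of $\cQ^*_{\ell,h}$ re-rooted at a uniform oriented edge. If $h\to\infty$ and $\ell/h\to15/7$, then $\EE Z_h\sim\frac{15}7\PP(S_{2h}=\ell-h)$.
\end{lem}

\begin{proof}
Count the doubly rooted quadrangulations $(Q,\vec e,\vec e\,')$ with $\ell$ faces in which $\vec e\,'$ has on its left a face of a block with $h$ faces. Given $(Q,\vec e)$, there are $4hZ_h$ choices for $\vec e\,'$. Given $(Q,\vec e\,')\in\cQ^*_{\ell,h}$, there are $4\ell$ choices for $\vec e$. This proves the first equality and the claim about the biased law. Next,
\[
|\cQ^*_{\ell,h}|=b_h[z^{\ell-h}]U^{2h}=b_h\,12^{\ell-h}(9/7)^{2h}\,\PP(S_{2h}=\ell-h),
\]
and $(9/7)^2/12=y_*$. The last claim follows from \eqref{eq:tutte} and Lemma~\ref{lem:enum}(a).
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:avg}}]
Let $g_1(u)=\frac{15}7g(\frac{15}7u)$, which is a probability density. Fix $x\in\R$ and $A>0$, and put $\ell=\lfloor\frac{15}7(j+xj^{2/3})\rfloor$. By Lemma~\ref{lem:blocks} and \eqref{eq:llt}, uniformly for $h=j+\lfloor uj^{2/3}\rfloor$ with $|u|\le A$,
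\begin{equation}\label{eq:EZ}
j^{2/3}\,\EE Z_h=g_1(x-u)+o(1).
\end{equation}
Let $Z$ be the sum of $Z_h$ over this window of values of $h$. Then $\EE Z\to p_A:=\int_{-A}^Ag_1(x-u)\,du>0$. Distinct blocks share no face and $15/7<3$, so $Z\le2$ for large $n$.

Choose $h$ in the window with probability $\EE Z_h/\EE Z$. Given $h$, take $G\in_u\cQ^*_{\ell,h}$, with root block $R$, and a uniform oriented edge $\vec e$ of $G$. By Lemma~\ref{lem:blocks}, the law of $(G,\vec e)$ has the bounded density $Z/\EE Z$ with respect to the law of $Q^{(\ell)}$.

Each edge $e$ of $R$, together with its filling, accounts for $2X_e+1$ edges of $G$. Let $e_0$ be the edge of $R$ that accounts for $\vec e$. By symmetry, $e_0$ is uniform given $R$. Orient $e_0$ uniformly and call its tail $o$. Given $h$, the map $R$ re-rooted at $e_0$ is then distributed as $R^{(h)}$.

We check the hypotheses of Proposition~\ref{prop:neg}, with $E=e(R)\setminus\{e_0\}$ and with $o'$ the tail of $\vec e$. Hypothesis (a) holds by symmetry. Proposition~\ref{prop:reg} applies with $m=2h$, $N=\ell-h$ and $\lambda=\nu$, for every choice of $h=h(n)$ in the window, and hence for our random $h$. So $(X_e)_{e\in e(R)}$ is regular with mean $4/7$. Given the sizes, $X_{e_0}>K$ with probability $(2\ell)^{-1}\sum_e(2X_e+1)\one_{X_e>K}$. So $X_{e_0}$ is tight, which gives (b) and (c). Finally, $(8\ell/9)^{1/4}/k\to a$. By Fact~\ref{fact:quad} and the bounded density, the ball of radius $Tk$ about $o'$ in $G$ has $O_p(k^4)$ vertices for each $T$. This gives (d).

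Let $\widehat Q$ be $Q^{(\ell)}$ rescaled as in Fact~\ref{fact:quad}. Since $\frac89(1+2\cdot\frac47)=\frac{40}{21}$, Proposition~\ref{prop:neg} and \eqref{eq:EZ} yield
\begin{equation}\label{eq:conv}
\EE[Z\Psi(\widehat Q)]=\sum_h\EE Z_h\cdot\EE\Psi(\widehat R^{(h)})+o(1)=\int_{-A}^Ag_1(x-u)\phi_n(u)\,du+o(1).
\end{equation}

If $G$ has a second block in the window, that block lies in a single filling, whose size is then at least $j/2$. By regularity this has probability $o(1)$. So $\PP(Z=2)\to0$, and $\EE|Z-1|\to1-p_A$. Also $\EE\Psi(\widehat Q)\to0$ by Fact~\ref{fact:quad}. Thus \eqref{eq:conv} gives
\[
\limsup_{n\to\infty}\Big|\int_\R g_1(x-u)\phi_n(u)\,du\Big|\le2(1-p_A)\sup|\Psi| .
\]
Letting $A\to\infty$ proves the proposition for $\psi=g_1(x-\cdot)$, for every $x\in\R$.

We conclude as in \cite{St}. The Fourier transform of $g_1$ has no zero. By Wiener's theorem \cite[Theorem 9.5]{Ru}, the functions $g_1(x-\cdot)$ therefore span a dense subspace of $L^1(\R)$. The $\phi_n$ are uniformly bounded, so the convergence extends to all $\psi\in L^1(\R)$.
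\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:switch}}]
Let $\gamma$ be a cycle of length $2$ in a rooted $2$-connected quadrangulation $R$. Its \emph{interior} is the set of faces on the side that does not contain the root face, and $|\gamma|$ is the number of these faces. To \emph{close} $\gamma$, cut along it and merge its two edges on each side. This gives two $2$-connected quadrangulations, and it is the inverse of a blow-up. A quadrangulation with $j-i$ faces has $2(j-i)$ edges, so
\begin{equation}\label{eq:pairs}
|\{(R,\gamma):R\in\cR_{j+2},\ |\gamma|=i\}|=2(j-i)\,b_{j-i}\,b_i=b_jw_i .
\end{equation}
Let $W$ be the number of $2$-cycles $\gamma$ in $R^{(j)}$ with $J\le|\gamma|\le2J$. Then $\EE W=\overline w$, and the law of $R^\eps$ has density $W/\overline w$ with respect to the law of $R^{(j)}$.

By Lemma~\ref{lem:enum}(a), $w_i\sim c\,j\,i^{-5/2}$ uniformly for $J\le i\le4J$. Hence $\overline w\to c\,\eps^{-3/2}$ and $\sum_{i=J}^{4J}w_i\le C\overline w$. It therefore suffices to show that
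\begin{equation}\label{eq:var}
\EE W^2\le(1+o(1))\,\overline w^2+C\overline w ,
\end{equation}
since then $\limsup_n\EE|W/\overline w-1|\le C\eps^{3/4}$ by the Cauchy-Schwarz inequality.

We count the triples $(R,\gamma,\gamma')$ with $\gamma\ne\gamma'$ and with $i=|\gamma|$ and $i'=|\gamma'|$ in $[J,2J]$. There are three cases.

\emph{Disjoint interiors.} Close $\gamma'$, and apply \eqref{eq:pairs} to $\gamma$ in the outer map. The number of triples is at most
\[
2(j-i')\,b_{i'}\cdot2(j-i-i')\,b_{j-i-i'}\,b_i=(1+o(1))\,b_jw_iw_{i'} .
\]
This case contributes at most $(1+o(1))\overline w^2$ to $\EE W^2$.

\emph{Nested interiors}, say with $\gamma'$ inside $\gamma$. After closing $\gamma'$, the cycle $\gamma$ encloses $i-i'$ faces. The merged edge is one of the $2(i-i')+1$ edges on or inside $\gamma$. So the number of triples is at most
\[
2(j-i)\,b_{j-i}\cdot(2(i-i')+1)\,b_{i-i'}\cdot b_{i'} .
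\]
We have $b_{i'}y_*^{i'}\le Cb_iy_*^i$ and $\sum_hhb_hy_*^h<\infty$. The sum over $i'$ is thus at most $Cb_jw_i$, and this case contributes at most $C\overline w$.

\emph{Overlapping interiors that are not nested.} Two cycles with at most one common vertex cannot cross. So $\gamma$ and $\gamma'$ consist of four parallel edges, and these bound three consecutive regions that avoid the root face. Let the regions have $i_1,i_2,i_3$ faces, with total $s\in[J,4J]$. Closing all three, we see that the number of triples with a given $s$ is at most
\[
2\cdot2(j-s)\,b_{j-s}\sum_{i_1+i_2+i_3=s}b_{i_1}b_{i_2}b_{i_3}\le Cb_jw_s .
\]
The inequality follows from Lemma~\ref{lem:enum}(a), because one of $i_1,i_2,i_3$ is at least $s/3$. This case also contributes at most $C\overline w$, and \eqref{eq:var} follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:core}}]
Fix $\eps>0$, and let $i$, $R'$, $R''$, $R^\eps$ be as above. As a function of $u=-i/j^{2/3}$, the step function $j^{2/3}w_i/\overline w$ converges in $L^1$ to the probability density proportional to $|u|^{-5/2}$ on $[-2\eps,-\eps]$. So Proposition~\ref{prop:avg} gives $\widehat{R'}\convd\bY^a$. We claim that $\dl(\widehat{R'},\widehat{R^\eps})\convp0$.

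Suppose that $a=\infty$, and fix $T$. By the convergence of $\widehat{R'}$ and \eqref{eq:edges}, the ball of radius $Tk$ about the root vertex of $R'$ meets $O_p(k^4)=o_p(j)$ edges. With probability tending to $1$ it misses the uniform edge that is blown up. The balls of radius $Tk$ in $R'$ and $R^\eps$ then coincide, and the claim follows.

Suppose that $a<\infty$, so that $k^4\asymp j$. The blow-up adds $i=o(k^4)$ vertices and leaves distances in $R'$ unchanged. By Lemma~\ref{lem:close}, it suffices to show that $\diam R''=o_p(k)$. Given $i$, put $\ell=\lfloor15i/7\rfloor$. By Lemma~\ref{lem:blocks} and \eqref{eq:llt}, $Q^{(\ell)}\in\cQ^*_{\ell,i}$ with probability at least $c\,i^{-2/3}$. On this event the root block is distributed as $R^{(i)}$ and is an isometric subspace of $Q^{(\ell)}$. So Fact~\ref{fact:diam} gives, for any $\delta>0$,
\[
\PP(\diam R^{(i)}>\delta k)\le C\,i^{2/3}\exp(-c\,\delta k\,i^{-1/4}).
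\]
This tends to $0$ because $k\,i^{-1/4}\asymp j^{1/12}$, and the claim is proved.

Hence $\widehat{R^\eps}\convd\bY^a$ for every $\eps>0$. By Proposition~\ref{prop:switch}, letting $\eps\to0$ gives $\widehat R^{(j)}\convd\bY^a$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

Let $Q_n\in_u\cQ_{n,r}$. Let $\bX=(X_1,\dots,X_m)$ list the sizes of its fillings, where $m=2r-3$ and the total is $N=n-r$. Adding or deleting a parallel copy of an edge moves a space by at most $1/2$ in Hausdorff distance, and we ignore such changes.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:all}}]
Define
\[
\widehat{\mathbf R}_n^+=\Big(R_n^+,\frac{d_{Q_n}}{k_n},\rho_n,\frac8{9k_n^4}\mu_{R_n^+}\Big),\qquad
\widehat{\mathbf L}_n=\Big(L_n,\frac{d_{Q_n}}{k_n},\rho_n,\frac8{9k_n^4}\mu_{L_n}\Big).
\]
The space in the theorem is $\widehat{\mathbf R}_n^+\vee\widehat{\mathbf L}_n$, up to one atom of vanishing mass. By Lemma~\ref{lem:glue}, it suffices to show that
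\begin{equation}\label{eq:joint}
(\widehat{\mathbf R}_n^+,\widehat{\mathbf L}_n)\convd(\bY^a_\theta,\bY^{a'}),\quad\text{with independent coordinates.}
\end{equation}
Given its size, $L_n$ is a uniform rooted quadrangulation with root vertex $\rho_n$. So Fact~\ref{fact:quad} and Skorokhod's representation theorem give $\widehat{\mathbf L}_n\convd\bY^{a'}$.

By passing to subsequences, we may assume either that $r$ is bounded, or that $r\to\infty$ and $N/m\to\lambda\in[0,\infty]$. In the first case $a=0$, and $|v(R_n^+)|=n-|v(L_n)|+1$ is tight by \eqref{eq:LX} and Proposition~\ref{prop:reg}. So $\widehat{\mathbf R}_n^+\convp\bY^0$, and \eqref{eq:joint} holds.

In the second case put $\eta=\min\{\lambda,4/7\}$, so that $1+2\eta=15\theta/7$. Let $I$ be the slot that contains $L_n$. The law of the fillings and the rule for breaking ties are invariant under permutations of the slots. Hence $I$ is uniform, the variables $R_n$, $I$ and $L_n$ are independent, and given $I$ the other slots are exchangeable.

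Let $e_0$ be the edge of $R_n$ that carries $I$. Orient it uniformly, and call its tail $o_n$. Only the root edge has two slots, so $R_n$ re-rooted at $e_0$ is within total variation distance $1/m$ of a uniform element of $\cR_r$. By Theorem~\ref{thm:core},
\begin{equation}\label{eq:base}
\Big(R_n,\frac{d_{R_n}}{k_n},o_n,\frac{40\,\theta}{21k_n^4}\mu_{R_n}\Big)\convd\bY^a_\theta ,
\end{equation}
and the left side is independent of $L_n$.

We apply Proposition~\ref{prop:neg} with $G_n=R_n^+$, $o_n'=\rho_n$ and $\kappa=8/9$. Let $E_n$ consist of all edges of $R_n$ other than $e_0$ and the root edge. Hypothesis (a) holds by the symmetry above, and because $I$ depends on the pendant submaps only through their weights. Hypothesis (d) follows from \eqref{eq:base}.

Since $|v(L_n)|-1\le X_I\le X^*$, the bound \eqref{eq:LX} has two consequences. The content of slot $I$ apart from $L_n$ has tight size. Also, up to order, $(X_i)_{i\ne I}$ is obtained from $\bX^-$ by changing one term by $O_p(1)$. So $(X_i)_{i\ne I}$ is regular with mean $\eta$, by Proposition~\ref{prop:reg}. By exchangeability and Markov's inequality, each slot of the root edge other than $I$ has tight size. Finally, $\rho_n$ is an endpoint of $e_0$. This proves (b) and (c).

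As $\frac89(1+2\eta)=\frac{40}{21}\theta$, Proposition~\ref{prop:neg} shows that $\widehat{\mathbf R}_n^+$ is at distance $o_p(1)$ from the left side of \eqref{eq:base}. This proves \eqref{eq:joint}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:macro}}]
Suppose that $r\to\infty$ and $n/r\to\alpha$. Then $a=1$ and $\theta=\min\{1,7\alpha/15\}$. We have $|v(L_n)|/r\convp(\alpha-15/7)_+$. For $\alpha>15/7$ this is Theorem~\ref{thm:size}(i), and for $\alpha\le15/7$ it follows from the regularity of $\bX$. Hence $a'=(7\alpha/15-1)_+^{1/4}$.

The regularity of $(X_i)_{i\ne I}$ gives $|v(R_n^+)|/r\convp1+2\eta=15\theta/7$, that is,
\[
\frac1{|v(R_n^+)|}=\frac{1+o_p(1)}{\theta}\cdot\frac8{9k_n^4}.
\]
With the measure $\mu_{R_n^+}/|v(R_n^+)|$, the first coordinate in \eqref{eq:joint} therefore converges to $\bY^1_1=\BM$. The same is true with the measure $\mu_{R_n}/r=\frac{40}{21k_n^4}\mu_{R_n}$, by the last assertion of Proposition~\ref{prop:neg}. Lemma~\ref{lem:glue} now gives the convergence in both versions. For $\alpha=\infty$ the limit is $\BS$.

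Conversely, suppose that $r$ is bounded along a subsequence. Along it, the mass of the distinguished point of $\overline{\mathbf Q}_n$ is bounded below, whereas the measure of $\BS$ has no atom. If instead $r\to\infty$ and $n/r$ is bounded along a subsequence, then a further subsequence has a compact limit, whereas $\BS$ is not compact. In neither case does $\overline{\mathbf Q}_n$ converge to $\BS$.
\end{proof}

\appendix
\section{Two Estimates for the Local GHP Distance}\label{app}

\begin{lem}\label{lem:close}
Let $\bV=(V,d,o,\mu)$ and $\bV'=(V',d,o',\mu')$, where $V$ is an isometric subspace of $V'$. Let $T\ge2$ and $0<\eps\le1/16$. Suppose that $d(o,o')\le\eps$, and that every point of $V'$ in $B(o,T)$ is within $\eps$ of $V$. Suppose also that $|\mu(f)-\mu'(f)|\le\eps$ for all $1$-Lipschitz $f:V'\to[0,1]$ vanishing outside $B(o,T)$. Then
\[
\dl(\bV,\bV')\le e^{1-T}+C\sqrt\eps\,\big(1+\mu(B(o,T))\big).
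\]
\end{lem}

\begin{proof}
Put $\delta=\sqrt\eps$ and fix $t\le T-1$. Let $B$ and $B'$ be the balls of radius $t$ in $\bV$ and $\bV'$. Since both spaces are length spaces, $B$ and $B'$ are within Hausdorff distance $3\eps$.

For a closed set $A\subset B(o,t+\eps)$, let $A^\delta$ be its open $\delta$-neighbourhood. Testing against $f=(\delta-d(\cdot,A))_+$ gives
\[
\mu'(A)\le\mu(A^\delta)+\delta,\qquad \mu(A)\le\mu'(A^\delta)+\delta .
\]
Let $h(t)=\mu\{x:|d(o,x)-t|\le2\delta\}$. If $A\subset B'$, the first inequality gives $\mu'(A)\le\mu(A^\delta\cap B)+h(t)+\delta$. If $A\subset B$, the second inequality applied to $A\cap B(o,t-2\delta)$ gives $\mu(A)\le\mu'(A^\delta\cap B')+h(t)+\delta$. So the restricted measures are within Prokhorov distance $h(t)+\delta$. Since $\int_0^{T-1}h(t)\,dt\le4\delta\mu(B(o,T))$, the lemma follows by integration.
\end{proof}

The next lemma is a version of \cite[Lemma 7.1]{W}.

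\begin{lem}\label{lem:glue}
We have $\dl(\bV\vee\bW,\bV'\vee\bW')\le C\big(\dl(\bV,\bV')+\dl(\bW,\bW')\big)$.
\end{lem}

\begin{proof}
Since $\bB_t(\bV\vee\bW)=\bB_t(\bV)\vee\bB_t(\bW)$, it suffices to prove the bound for $\dghp$ and compact spaces. Embed $V$ and $V'$ in a common space with metric $d$. For $x\in V$ and $x'\in V'$, replace $d(x,x')$ by
\[
\min\{d(x,x')+d(o,o'),\ d(x,o)+d(o',x')\}.
\]
This is a new pair of isometric embeddings in which $o$ and $o'$ coincide, and no distance has grown by more than $d(o,o')$. Do the same for $W$ and $W'$, and glue the two ambient spaces at the distinguished points. The Hausdorff and Prokhorov distances are then at most the sums of those for the two pairs.
\end{proof}

\end{document}
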